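\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\eps{\epsilon}
\def\ii{\mathrm{i}}
\def\bj{\mathbf{j}}
\def\be{\mathbf{e}}
\def\bC{\mathbf{C}}
\def\bS{\mathbf{S}}
\def\bN{\mathbf{N}}
\def\cQ{\mathcal{Q}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{How does an inclined inner planet steer its neighbour?\\[2mm]
\large A short proof of a theorem of Clarke, Fejoz and Guardia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold conjectured in 1964 that his mechanism of instability is at work in celestial mechanics. Clarke, Fejoz and Guardia confirmed this for the spatial $4$-body problem: the normalised angular momentum of the second planet can follow any finite itinerary in the unit ball, as closely as one wishes. We give a short proof of their theorem, for the same masses and the same hierarchy of semimajor axes. It treats the hierarchical and planetary regimes at once and gives polynomial time estimates.

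We work near the zero level of the secular energy. There the pericenter of the second planet precesses very slowly, at a rate proportional to $1+\frac32e_1^2$, where $e_1$ is the eccentricity of the first planet. The times at which $e_1$ surges can be prescribed, and this is enough to steer the second planet. The proof needs one Melnikov integral. It uses no invariant manifold theory, scattering map, twist condition or general shadowing theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Instability in planetary systems}

In the secular theory of Lagrange and Laplace, the eccentricities and inclinations of the planets perform small quasiperiodic oscillations. KAM theory later showed that many such motions survive in the true problem when the planets are light enough~\cite{Arnold63}. It does not confine the remaining motions. Arnold~\cite{Arnold64} built a nearly integrable system whose actions drift along a chain of hyperbolic tori, and conjectured that the same happens in celestial mechanics. Laskar's computations~\cite{Laskar} have since indicated that the Solar System itself is chaotic.

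Proofs are few. Arnold diffusion has been established analytically near parabolic motions of the restricted $3$-body problem~\cite{DKRS,GPS}; see also~\cite{CG} for a different regime of the $3$-body problem. For a system of planets on well separated ellipses, it was proved by Clarke, Fejoz and Guardia~\cite{CFG}, who then obtained a drift of a semimajor axis by the same method~\cite{CFG2}. Their starting point is the Lidov--Kozai instability of an inclined circular orbit~\cite{Lidov,Kozai,JM}, whose separatrix is split by the octupolar term~\cite{FG}.

The proof in~\cite{CFG}, which is the only one we know of, is long. It constructs and expands a normally hyperbolic cylinder, puts the inner dynamics in normal form and checks its torsion. It then evaluates three Melnikov potentials, computes two scattering maps in two systems of coordinates and checks their transversality. It concludes with shadowing theorems proved in a separate article~\cite{CFG3}. The present work reaches the same theorem by a direct argument on the equations of motion.

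\subsection{Main results}

Four bodies with masses $m_0,\dots,m_3$ move in $\mathbb R^3$ under Newtonian attraction. Body $0$ is the Sun. For $i=1,2,3$, the motion of body $i$ relative to the center of mass of bodies $0,\dots,i-1$ has an osculating ellipse, with semimajor axis $a_i$ and eccentricity $e_i$. The normalised angular momentum $\tilde C_2$ is the positively oriented normal to the second ellipse of length $\sqrt{1-e_2^2}$. We denote by $\theta_{12}$ the mutual inclination of the first two ellipses and by $B^3$ the closed unit ball.

\begin{theorem}[Clarke--Fejoz--Guardia~\cite{CFG}]\label{thm:main}
Suppose that $m_0\ne m_1$ and $m_0+m_1\ne m_2$. Given $c_0,\dots,c_N\in B^3$ and $\delta>0$, there are a solution of the $4$-body problem and times $t_0<\dots<t_N$ such that $|\tilde C_2(t_k)-c_k|\le\delta$ for all $k$.
\end{theorem}

We prove it in the following quantitative form. Consider masses such that
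\begin{equation}\label{eq:masses}
m_i=\rho\tilde m_i\ \ (i=1,2,3),\qquad 0<\rho\le1,\qquad m_0,\tilde m_i\in[\eta,1/\eta],\qquad |m_0-m_1|,\ |m_0+m_1-m_2|\ge\eta,
\end{equation}
and reference semimajor axes
\begin{equation}\label{eq:axes}
a_1^0=1,\qquad a_2^0=\eps^{-2},\qquad a_3^0=(a_2^0)^\sigma,\qquad 11/6<\sigma<2 .
\end{equation}

\begin{theorem}[Hierarchical and planetary regimes]\label{thm:quant}
Fix $\eta>0$, $\sigma\in(11/6,2)$ and $e_3^0\in(0,1)$. There are $\delta_0>0$ and $\kappa\ge1$ with the following property. Let $0<\delta\le\delta_0$, $0<\eps\le\delta^\kappa$ and $N\le1/\eps$, let the masses satisfy \eqref{eq:masses}, and let $c_0,\dots,c_N\in B^3$. Then there are a solution and times $0=t_0<\dots<t_N\le N\eps^{-12}/\rho$ such that
\[
|\tilde C_2(t_k)-c_k|\le\delta,\qquad e_1(t_k)\le\delta,\qquad |\cos\theta_{12}(t_k)-1/\sqrt3|\le\delta\qquad(0\le k\le N).
\]
For all $t\in[0,t_N]$, the plane of the third ellipse is $\delta$-close to horizontal and
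\[
|e_3(t)-e_3^0|\le\delta,\qquad \Big|\sqrt{a_i(t)}-\sqrt{a_i^0}\Big|\le\delta\qquad(i=1,2,3).
\]
\end{theorem}

Let us compare this with~\cite{CFG}.
\begin{enumerate}
\item Theorem~\ref{thm:main} follows by taking $\rho=1$ and $\eta,\delta,\eps$ small. The conditions on the masses and the range of $\sigma$ are those of~\cite{CFG}.
\item The planetary regime is the limit $\rho\to0$. The semimajor axes \eqref{eq:axes} do not depend on $\rho$.
\item For $\delta\le1/N$ one may take $\eps=\delta^\kappa$. The drifting time is then at most $N/(\rho\,\delta^{12\kappa})$. The bound stated in~\cite{CFG} has the same form, with $\rho^2$ in place of $\rho$.
\item The orbits are not those of~\cite{CFG}, where $\theta_{12}$ is initially close to $\pi/2$. Ours lie on another level of the secular energy, on which $\theta_{12}$ keeps returning to about $54.7^\circ$. We make no claim about the other levels, nor about the further results of~\cite{CFG} on the truncated secular system.
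\end{enumerate}

\subsection{Main ideas of the proof}

The third planet exerts a torque on the second one. The effect of this torque on the eccentricity and the inclination depends on the argument $g$ of the second pericenter, and cancels out if $g$ turns uniformly. We obtain a drift by making $g$ turn non-uniformly.

\begin{enumerate}
\item \emph{Choice of the energy.} The precession of $g$ is caused by the first planet, and its leading term is proportional to the secular energy. Near the zero level it disappears, and what remains is proportional to $1+\frac32e_1^2$ (Section~\ref{sec:secular}).
\item \emph{Timing the excursions.} The first planet alternates between nearly circular phases and homoclinic excursions, during which $e_1$ rises to $2/3$. Since the separatrix splits, the length of each circular phase can be chosen freely. We prove this by following a single curve of initial conditions (Sections~\ref{sec:first} and~\ref{sec:shadow}).
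\item \emph{Steering.} We make the excursions frequent when the torque has the wrong sign, so that $g$ spends less time there. The net effect of a revolution of $g$ is a Riemann sum (Section~\ref{sec:drift}).
\end{enumerate}

The first step is what shortens the proof. Near the zero level, the effect of the excursions is larger than every term that we neglect, so first-order formulas suffice and no secular normal form is needed. This level is excluded in~\cite{CFG}, because the torsion degenerates there.

Several ingredients are borrowed. The regime \eqref{eq:axes}, the use of Deprit's variables and the combinations \eqref{eq:vars} come from~\cite{CFG}. That an excursion shifts $g$ by a multiple of $\int e_1^2$ is also found there, as one contribution to the scattering map. The Melnikov integral is that of~\cite{FG}, corrected in~\cite{CFG}; we recompute it in a few lines. Steering slow variables through the itinerary of a chaotic fast subsystem is an idea of Gelfreich and Turaev~\cite{GT}, developed in~\cite{BG,BDG}. Choosing the waiting times near a saddle is central to Treschev's work~\cite{Treschev}, and diffusion without torsion appears in~\cite{GLS}. The nested curves of Section~\ref{sec:shadow} are a quantitative form of the classical argument based on the inclination lemma.

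None of these results is used as a lemma. We quote only the symplectic character of Deprit's variables and standard formulas for the perturbing function and its averages.

\section{Setting up the problem}\label{sec:setup}

Let $(q_i,p_i)_{i=1,2,3}$ be the Jacobi coordinates. We divide the momenta and the Hamiltonian by $\rho$, which does not change the time. Put $M_i=m_0+\dots+m_i$ and $\mu_i=\tilde m_iM_{i-1}/M_i$. The Hamiltonian is
\[
F=K+\rho\,(U+W),\qquad K=\sum_{i=1}^3\Big(\frac{|p_i|^2}{2\mu_i}-\frac{\mu_iM_i}{|q_i|}\Big).
\]
Here $U=U_1$, and $W$ differs from $U_2$ by a term of order $|q_1|^2/|q_3|^3$, where
\begin{equation}\label{eq:legendre}
U_i=-\mu_i\tilde m_{i+1}\sum_{n\ge2}\frac{M_{i-1}^{n-1}-(-m_i)^{n-1}}{M_i^{n-1}}\,
\frac{|q_i|^n}{|q_{i+1}|^{n+1}}\,\mathcal P_n\Big(\frac{q_i\cdot q_{i+1}}{|q_i||q_{i+1}|}\Big)
\end{equation}
and the $\mathcal P_n$ are the Legendre polynomials.

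The function $K$ depends only on the actions $L_i=\mu_i\sqrt{M_ia_i}$. Their flows translate the mean anomalies $\ell_i$ and define a smooth symplectic action of $\mathbb T^3$. Fourier components $f_k$ and averages $\langle f\rangle=f_0$ refer to this action. The mean motions are $n_i=\partial K/\partial L_i=\sqrt{M_i/a_i^3}$. We write $\bC_i=q_i\times p_i$ and $\bj_i=\bC_i/L_i$, so that $\tilde C_2=\bj_2$. The eccentricity vectors are denoted by $\be_i$.

\begin{notation}
Constants depend only on $\eta$, $\sigma$ and $e_3^0$. We write
\begin{itemize}
\item $f=O(b)$ if $|f|\le C\delta^{-C}b$ for some constant $C$;
\item $f\asymp b$ if $f>0$, $f=O(b)$ and $1/f=O(1/b)$;
\item $f=o(b)$ if $f=O(\eps^cb)$ for some constant $c>0$.
\end{itemize}
For Hamiltonians and their vector fields, the bounds include the derivatives up to a large fixed order with respect to the normalised variables $q_i/a_i^0$, $p_i\sqrt{a_i^0}$.
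\end{notation}

The exponent $\kappa$ is chosen last. Each of the finitely many quantities $o(1)$ below is therefore smaller than any power of $\delta$ that we need.

Set
\[
\alpha=a_2^0/a_3^0=\eps^{2\sigma-2},\qquad \beta=\alpha^3/\eps^5,\qquad B=\eps^2\alpha^3=\eps^7\beta .
\]
The two bounds on $\sigma$ mean that $\beta=o(1)$ and $\eps^2=o(\alpha)$. In the region where $a_i$ is close to $a_i^0$ and $e_i\le1-\delta^{10}$,
\[
n_1\asymp1,\quad n_2\asymp\eps^3,\quad n_3\asymp\eps^3\alpha^{3/2},\qquad U=O(\eps^6),\quad U_2=O(B),\quad W=U_2+O(\eps^4B).
\]
In particular $n_{i+1}/n_i=o(\eps)$ and $\eps^6=o(n_3)$. If $f=O(b)$, its Hamiltonian vector field satisfies $X_f=O(b)$. If moreover $f$ does not depend on planet $1$, then $X_f=O(\eps b)$.

\section{Averaging and the secular equations}\label{sec:secular}

In this section we eliminate the mean anomalies and pass to Deprit's variables. The outcome is Proposition~\ref{prop:eqs}, which contains all that we need to know about the equations of motion.

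\subsection{Elimination of the mean anomalies}

Let $L_i^0$ be the value of $L_i$ at $a_i=a_i^0$.

\begin{proposition}\label{prop:avg}
There are $L_i^*$ with $|L_i^*/L_i^0-1|\le\eps^3$, and a symplectic map $\Phi=\mathrm{Id}+O(\rho\alpha^{3/2})$, defined for $|L_i/L_i^*-1|\le\sqrt{\rho\eps}$ and $e_i\le1-\delta^9$, such that
\[
F\circ\Phi=K+\rho\,(\bar U+\bar W)+R,\qquad \bar U=\langle U_1\rangle+O(\eps^9),\qquad \bar W=\langle U_2\rangle+O(\alpha^{3/2}B),\qquad R=O\big((\rho\eps)^{100}\big).
\]
The functions $\bar U,\bar W$ do not depend on the mean anomalies, $\bar U$ does not depend on planet $3$, and $\bar U,\bar W,R$ are invariant under rotations.
\end{proposition}

\begin{proof}
\emph{Divisors.} For $k\in\mathbb Z^3\setminus\{0\}$, let $n_{(k)}$ be the largest $n_i$ with $k_i\ne0$. If $|k|\le1/\eps$, then $|k\cdot n|\ge n_{(k)}/2$, because $n_{i+1}/n_i=o(\eps)$. In the box $|L_i/L_i^0-1|\le\eps^3$, the set where $|k\cdot n|<|k|^{-13}$ has relative measure $O(|k|^{-13}/(\eps^3n_3))=O(\eps^{-9}|k|^{-13})$. The sum of these measures over $|k|>1/\eps$ is $O(\eps)$, so we can choose $L^*$ outside all these sets. Put $\cK=(\rho\eps)^{-1/30}$. For $|L_i/L_i^*-1|\le2\sqrt{\rho\eps}=2\cK^{-15}$ we then have, with a constant $c>0$,
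\[
|k\cdot n|\ge c\,|k|^{-13}n_{(k)}\qquad(0<|k|\le\cK).
\]

\emph{One step.} Consider $K+\rho(V+f)$, with $V=\langle V\rangle=O(\eps^6)$ and $f=O(p)$, $p\le\eps^6$. Let $n_*=n_2$ if $f$ does not depend on planet $3$, and $n_*=n_3$ otherwise. Define
\[
\chi=\rho\sum_{0<|k|\le\cK}\frac{f_k}{\ii\,k\cdot n}.
\]
The $f_k$ decay faster than any power of $|k|$. Hence $\chi=O(\rho p/n_*)$, and the harmonics $|k|>\cK$ can be put into $R$. Suppose that $X_\chi=O(d)$, where $d\le\rho p/n_*$; the value $d=\rho p/n_*$ is always allowed. By Taylor's formula, the time-one map of $X_\chi$ transforms the Hamiltonian, up to terms of the size of $R$, into
\[
K+\rho\,(V+\langle f\rangle+f^+),\qquad f^+=X_\chi V+O(dp+d^2\eps^6).
\]
The term $X_\chi V$ has zero average, since $\langle\chi\rangle=0$ and $V=\langle V\rangle$. As $d\eps^6\le p$, we get
\[
f^+=O(d\eps^6),\qquad \langle f^+\rangle=O(dp).
\]
Each step thus gains a factor $\rho\eps^6/n_*=o(\rho)$, and a bounded number of steps brings $f$ down to the size of $R$. In all the steps below $d=O(\rho\alpha^{3/2})$, which is much smaller than the margins in the domain.

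\emph{Iteration.} First apply these steps to $K+\rho U$, with $n_*=n_2$. They act only on planets $1$ and $2$, have $d=O(\rho\eps^3)$, and give $\bar U=\langle U\rangle+O(\eps^9)$. They turn $W$ into $f=U_2+O(\eps^3B)$.

Next apply them to $V=\bar U$ and this $f$, with $n_*=n_3$. Since $U_2$ does not depend on planet $1$, in the first step we can take $p=B$ and $d=\rho\eps B/n_3=O(\rho\alpha^{3/2})$. In the later steps $p=O(\eps^6\alpha^{3/2})$ and $d=O(\rho\eps^3)$. In every step $dp=O(\alpha^{3/2}B)$, which gives the estimate on $\bar W$. All the operations commute with rotations.
\end{proof}

From now on, all elements refer to the variables of $F\circ\Phi$.

The averages of the terms $n=2,3$ of \eqref{eq:legendre} are classical; see~\cite[equations (7)--(10)]{LML}. Let $(j_X,j_Y,j_Z)$ and $(e_X,e_Y,e_Z)$ be the components of $\bj_i$ and $\be_i$ in the direct orthonormal frame whose $X$ and $Z$ axes point along $\be_{i+1}$ and $\bj_{i+1}$. Then
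\begin{equation}\label{eq:avg}
\langle U_i\rangle=-\frac{3\mu_i\tilde m_{i+1}a_i^2}{4a_{i+1}^3|\bj_{i+1}|^3}
\left[Q_i+\frac5{16}\,\frac{M_{i-1}-m_i}{M_i}\,\frac{a_i}{a_{i+1}}\,\frac{e_{i+1}}{|\bj_{i+1}|^2}\,P_i+O\Big(\frac{a_i^2}{a_{i+1}^2}\Big)\right],
\end{equation}
where the quadrupolar and octupolar terms are
\begin{equation}\label{eq:QP}
Q_i=\tfrac12j_Z^2+e_i^2-\tfrac52e_Z^2-\tfrac16,\qquad
P_i=e_X\big(1-8e_i^2+35e_Z^2-5j_Z^2\big)-10\,e_Zj_Xj_Z .
\end{equation}

\subsection{The secular Hamiltonian in Deprit coordinates}

Let $\bS=\bC_1+\bC_2$ and $\bC=\bS+\bC_3$. The vector $\bC$ is conserved, and we take it to point vertically upwards. Put $\Gamma_i=|\bC_i|$, $\Psi_1=|\bS|$ and $\Psi_2=|\bC|$, and introduce the nodes $\bN_1=\bC_2\times\bC_1$ and $\bN_2=\bC_3\times\bS$. Define the following oriented angles:
\begin{itemize}
\item $\gamma_i$, around $\bC_i$, from $\bN_1$ (if $i=1,2$) or from $\bN_2$ (if $i=3$) to $\be_i$;
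\item $\psi$, around $\bS$, from $\bN_2$ to $\bN_1$;
\item $\Omega$, around $\bC$, from the first coordinate axis to $\bN_2$.
\end{itemize}
Where the nodes and the eccentricities do not vanish, the pairs $(L_i,\ell_i)$, $(\Gamma_i,\gamma_i)$, $(\Psi_1,\psi)$, $(\Psi_2,\Omega)$ are symplectic coordinates on the manifold where $\bC$ has the given direction~\cite{Deprit,CP}. (Reversing the orientation of the nodes only shifts some angles by $\pi$.) We use the variables
\begin{equation}\label{eq:vars}
u=\frac{\Psi_1-\Gamma_2}{L_1},\quad\theta=-\gamma_2,\qquad G=\frac{\Psi_1}{L_2},\quad g=\psi+\gamma_2,\qquad H=\frac{\Psi_2-\Gamma_3}{L_2},\quad h=-\gamma_3,\qquad\varpi=\Omega-h .
\end{equation}
The angles $\theta,g,h,\varpi$ are conjugate to $L_1u$, $L_2G$, $L_2H$, $\Psi_2$. To include the case $e_1=0$, we replace $(\Gamma_1,\gamma_1)$ by $\zeta=e_1(\cos\gamma_1,\sin\gamma_1)$, and $\ell_1$ by $\ell_1+\gamma_1$, still denoted by $\ell_1$. Put
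\[
u_0=1/\sqrt3,\qquad\nu_1=L_1/\Psi_1\asymp\eps,\qquad\nu_2=L_2/\Psi_2\asymp\sqrt\alpha,\qquad\text{so that }\eps=o(\nu_2).
\]
We give the first integral $\Psi_2$ the value $L_3^*\sqrt{1-(e_3^0)^2}$ and work in the domain
\[
\cD:\qquad|\zeta|\le\tfrac34,\qquad|u-u_0|\le\nu_1,\qquad|H|+\delta^4\le G\le1-\delta^4,\qquad|L_i/L_i^*-1|\le\sqrt{\rho\eps}.
\]

The law of cosines in the triangle $\bS=\bC_1+\bC_2$ gives, for planet $1$ in the frame of planet $2$,
\begin{equation}\label{eq:tri1}
j_Z=u-\frac{\nu_1}2\,\frac{1-|\zeta|^2-u^2}{1-\nu_1u},\qquad e_Z^2=\zeta_2^2\Big(1-\frac{j_Z^2}{1-|\zeta|^2}\Big),\qquad\text{and}\quad\Gamma_2=\Psi_1(1-\nu_1u).
\end{equation}
In this frame, $\gamma_1$ is the argument of the pericenter and $\theta$ is the longitude of the ascending node. Likewise, the triangle $\bC=\bS+\bC_3$ gives
\begin{equation}\label{eq:tri2}
\hat H:=\frac{\bS\cdot\bC_3}{L_2\Gamma_3}=H-\frac{\nu_2}2\,\frac{G^2-H^2}{1-\nu_2H},\qquad\Gamma_3=\Psi_2(1-\nu_2H).
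\end{equation}
By these formulas, the nodes do not vanish on $\cD$. The ellipses are placed in space by rotations through the angles above and through angles of the two triangles. The latter are smooth functions of $\zeta,u,G,H,L_i/L_i^*,\Psi_2/L_3$, with derivatives $O(1)$. The estimates of Proposition~\ref{prop:avg} therefore remain valid in the new variables.

Define
\[
\cQ(\zeta,u,\nu_1)=(1-\nu_1u)^{-3}Q_1,\qquad D(\zeta,u,\nu_1)=\cQ(0,u,\nu_1)-\cQ(\zeta,u,\nu_1),
\]
and let $P(\zeta,u,\theta)$ be the value of $P_1$ at $\nu_1=0$. Formula \eqref{eq:avg} becomes
\begin{equation}\label{eq:UW}
\bar U=-A_1\big[\cQ+b_1P+O(\eps^3)\big],\qquad
\bar W=-A_2\big[(1-\nu_2H)^{-3}Q_2+b_2P_2+O(\alpha^{3/2})\big].
\end{equation}
The coefficients $A_i,b_i$ depend only on $L$ and $\Psi_i$, and $A_i$ is proportional to $\Psi_i^{-3}$. By \eqref{eq:masses},
\[
A_1\asymp\eps^6,\qquad A_2\asymp B,\qquad|b_1|\asymp\eps^2,\qquad|b_2|\asymp\alpha .
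\]
This is the only use of the conditions $m_0\ne m_1$ and $m_0+m_1\ne m_2$.

\subsection{The equations of motion}

We use the time $\tau$ given by $d\tau=\rho A_1\,dt/L_1$, and a prime denotes $d/d\tau$. We lift all angles to $\mathbb R$ and gather the variables other than $(\zeta,\theta)$ into
\[
w=\Big(\frac{u-u_0}\eps,\ G,\ g,\ H,\ h,\ \varpi,\ \frac{L_i}{L_i^*},\ (\rho\eps)^{10}\ell_i\Big).
\]
With this scaling even the mean anomalies count as slow variables. Put
\[
\omega=\frac{\nu_1^2}{3\sqrt3}\asymp\eps^2,\qquad\Lambda=\frac{L_1A_2}{L_2A_1}\asymp\eps^2\beta .
\]

\begin{proposition}\label{prop:eqs}
The flow of $F\circ\Phi$ satisfies the following in $\cD$.
\begin{enumerate}
\item Up to $o(\eps^2)$, $(\zeta,u,\theta)'$ is the Hamiltonian vector field of $-\cQ-b_1P$ for the form $d|\bj_1|\wedge d\gamma_1+du\wedge d\theta$. Moreover $\nu_1'=o(\eps^2)$ and $w'=O(\eps)$. These bounds hold in the $C^1$ norm with respect to $(\zeta,\theta,w)$.
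\item Wherever $\cQ=o(\eps)$ and $D=o(1)$,
\begin{equation}\label{eq:g}
g'=-\omega\big(1+\tfrac32e_1^2+o(1)\big).
\end{equation}
\item We have
\begin{equation}\label{eq:slow}
G'=\Lambda\big(f_G+o(1)\big),\quad H'=\Lambda b_2\big(f_H+o(1)\big),\quad h'=-\Lambda\big(f_h+o(|H|+\nu_2)\big),\quad\varpi'=O(\Lambda\nu_2),
\end{equation}
where $f_G,f_H,f_h$ are trigonometric polynomials in $g$ of degree at most $3$, whose coefficients are smooth $O(1)$ functions of $(G,H,h,\nu_2)$. With $J=(1-G^2)(1-H^2/G^2)$:
\begin{itemize}
\item $f_G=-\frac52J\sin2g$;
\item $f_H$ has only odd harmonics, and the coefficient of $\cos3g$ is $\frac{35}4J\sqrt{1-G^2}\,\sin h$;
\item $f_h$ is a linear form in $(H,\nu_2)$, and its mean over $g$ is $\frac{5-3G^2}{2G^2}\,(H-\nu_2G^2)$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
The contribution of $R$ to the vector field is $O((\rho\eps)^{80})$ in $C^1$, also with respect to $w$, and we omit it. The function $\bar U$ involves only planets $1$ and $2$ and is invariant under rotations. So it does not depend on $g,H,h,\Psi_2,\varpi$.

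Rotate the second ellipse around $\bN_1$, by an angle $O(\eps)$, until its normal is parallel to $\bS$. In the frame of planet $3$, it then has argument of pericenter $g$, longitude of node $h$, and inclination $\iota$ with $\cos\iota=\hat H/G$. Hence, up to $O(\eps)$, the functions $Q_2$ and $P_2$ are given by \eqref{eq:QP} with $e_2=\sqrt{1-G^2}$ and
\begin{equation}\label{eq:planet2}
e_X=e_2(\cos g\cos h-\cos\iota\sin g\sin h),\quad e_Z=e_2\sin\iota\sin g,\quad j_X=G\sin\iota\sin h,\quad j_Z=\hat H .
\end{equation}
In particular,
\[
Q_2=\tfrac12E\hat H^2+E_0+O(\eps),\qquad E=1+5(G^{-2}-1)\sin^2g,\qquad E_0=\tfrac56-G^2-\tfrac52(1-G^2)\sin^2g .
\]

\emph{Part 3.} Up to sign, $G'$, $H'$ and $h'$ are $\Lambda$ times the derivatives of the second bracket in \eqref{eq:UW} with respect to $g$, $h$ and $H$. The formula for $G'$ follows from that for $Q_2$.

The function $Q_2$ does not involve the direction of $\be_3$, so it is exactly independent of $h$. Thus $H'=\Lambda(b_2\partial_hP_2+O(\alpha^{3/2}))$. We take for $f_H$ the value of $\partial_hP_2$ given by \eqref{eq:planet2} with $\hat H=H$. It changes sign under $g\mapsto g+\pi$. Its third harmonic comes from the term $35e_Xe_Z^2$, and $\cos g\sin^2g=\frac14(\cos g-\cos3g)$ gives the stated coefficient.

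By \eqref{eq:tri2},
\[
-h'/\Lambda=E\,(H-\tfrac12\nu_2G^2)+3\nu_2E_0+O\big(\nu_2|H|+\nu_2^2+\eps\big).
\]
The first two terms define $f_h$. The means of $E$ and $E_0$ are $(5-3G^2)/(2G^2)$ and $-(5-3G^2)/12$, which gives the mean of $f_h$. Finally, $\partial\bar W/\partial\Psi_2=O(B/L_3)$ gives the bound on $\varpi'$.

\emph{Part 2.} We have $g'=(L_1/A_1)\,\partial(\bar U+\bar W)/\partial\Psi_1$. Since $A_1$ and $\nu_1$ are proportional to $\Psi_1^{-3}$ and $\Psi_1^{-1}$,
\begin{equation}\label{eq:g0}
g'=3\nu_1\cQ+\nu_1^2\,\partial_{\nu_1}\cQ+O(\eps^3+\Lambda).
\end{equation}
At $\nu_1=0$, formulas \eqref{eq:QP} and \eqref{eq:tri1} give $D=\frac52e_Z^2-e_1^2$ and
\[
\partial_{\nu_1}\cQ=3u\cQ-\frac{1-e_1^2-u^2}2\;u\Big(1+\frac{5\zeta_2^2}{1-e_1^2}\Big)
=3u\cQ-\frac u2\big(1-u^2+e_1^2+2D\big).
\]
For $\cQ=D=0$ and $u=u_0$ this equals $-\frac1{3\sqrt3}(1+\frac32e_1^2)$, and \eqref{eq:g} follows.

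\emph{Part 1.} By \eqref{eq:planet2}, the derivatives of $\bar W$ with respect to $(\zeta,u,\theta)$ are $O(\eps B)=o(\eps^2A_1)$. With \eqref{eq:UW}, this gives the first assertion. As $\cQ$ does not depend on $\theta$, we get $u'=O(\eps^2)$. The $C^1$ norms of $G',H',h',\varpi'$ are $O(\Lambda)$, so $\nu_1'=O(\eps\Lambda)$. That of $g'$ is $O(\eps)$, by \eqref{eq:g0}. Lastly $\ell_i'=O(1/(\rho\eps^6))$, and only $R$ contributes to $L_i'$.
\end{proof}

\section{Analysis of the first-order system}\label{sec:first}

In this section we describe the separatrix of the first planet and show that it splits. Let $X_0$ be the vector field for which $w$ is constant and $(\zeta,\theta)$ follows the flow of $-\cQ$ at $(u,\nu_1)=(u_0,0)$. It depends only on $\zeta$ and contains no parameter. By Proposition~\ref{prop:eqs}, the full vector field is $X_0+O(\eps)$ in $C^1$.

The function $D$ is a first integral of the flow of $-\cQ$. At $\nu_1=0$ it equals $\frac12u^2-\frac16-\cQ$. Along the flow of $-P$, the derivative of $u$ is $\partial_\theta P$, and that of $-\cQ$ is $X_0P$, by antisymmetry of the Poisson bracket. Therefore, in $C^1$,
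\begin{equation}\label{eq:D}
D'=b_1\big(m(\zeta,\theta)+o(1)\big),\qquad m=\big(u_0\,\partial_\theta P+X_0P\big)\big|_{u=u_0}.
\end{equation}
Both $P$ and $m$ vanish at $\zeta=0$.

\begin{lemma}\label{lem:melnikov}
Let $\lambda=\sqrt{8/3}$. The vector field $X_0$ has a family of orbits homoclinic to $\{\zeta=0\}$, indexed by a phase $\vartheta$ which translates $\theta$. Along them $D=0$, $\zeta_2>0$, $e_1=\frac23\sech\lambda\tau$, and
\[
\int_{\mathbb R}m\,d\tau=\mathsf M\sin\vartheta\qquad\text{with }\mathsf M\ne0 .
\]
\end{lemma}

\begin{proof}
At $\nu_1=0$, the variables $(|\bj_1|,\gamma_1,u,\theta)$ are the normalised Delaunay elements of planet $1$ in the frame of planet $2$. In vector form, Hamilton's equations for $-Q_1$ are~\cite[equations (11), (12)]{LML}
\[
\bj'=\bj\times\nabla_{\bj}Q_1+\be\times\nabla_{\be}Q_1,\qquad\be'=\bj\times\nabla_{\be}Q_1+\be\times\nabla_{\bj}Q_1 .
\]
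With $\mathsf j=j_X+\ii j_Y$, $\mathsf e=e_X+\ii e_Y$ and $j_Z=u_0$, they read
\[
\mathsf j'=-\ii u_0\,\mathsf j+5\ii\,e_Z\,\mathsf e,\qquad\mathsf e'=\ii u_0\,\mathsf e+3\ii\,e_Z\,\mathsf j,\qquad e_Z'=2\,\mathrm{Im}(\bar{\mathsf j}\,\mathsf e).
\]
Substitution shows that
\[
\mathsf e=\tfrac2{\sqrt{15}}\,\sech(\lambda\tau)\,e^{\ii(\vartheta-u_0\tau)},\qquad e_Z=\sqrt{\tfrac23}\,|\mathsf e|,\qquad
\mathsf j=\tfrac1{\sqrt6}\,\big(\ii\lambda\tanh\lambda\tau-2u_0\big)\,e^{\ii(\vartheta-u_0\tau)}
\]
is a solution, with $\bj\cdot\be=0$ and $|\bj|^2+|\be|^2=1$. It satisfies $e_1=\frac23\sech\lambda\tau$, $e_Z>0$ and $e_Z^2=\frac25e_1^2$.

Along this solution, $P=\mathrm{Re}\big[(6e_1^2-\frac23)\,\mathsf e-10u_0\,e_Z\,\mathsf j\big]$. Integrating the equation for $\mathsf e'$ gives $\int e_Z\,\mathsf j=-\frac{u_0}3\int\mathsf e$. Hence
\[
\int_{\mathbb R}P\,d\tau=\mathrm{Re}\int_{\mathbb R}\big(\tfrac49+6e_1^2\big)\,\mathsf e\,d\tau
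=\frac{2\cos\vartheta}{\sqrt{15}}\int_{\mathbb R}\big(\tfrac49\sech\lambda\tau+\tfrac83\sech^3\lambda\tau\big)\cos(u_0\tau)\,d\tau .
\]
The last integral is positive, because the Fourier transform of $\sech$ is positive and so, by convolution, is that of $\sech^3$. Since $\int X_0P\,d\tau=0$, we have $\int m\,d\tau=u_0\,\partial_\vartheta\int P\,d\tau$.
\end{proof}

We write $I=\int_{\mathbb R}\frac49\sech^2\lambda\tau\,d\tau$ for the integral of $e_1^2$ along these orbits.

We also need coordinates near the saddle $\zeta=0$. The function $D$ is a smooth function of $(\zeta_1^2,\zeta_2^2,u,\nu_1)$ which vanishes at $\zeta=0$. So $D=d_2\zeta_2^2-d_1\zeta_1^2$, where $d_1,d_2$ are smooth, even in $\zeta$, and equal to $1$ and $\frac23$ at $(0,u_0,0)$. The two functions $\sqrt{d_2}\,\zeta_2\pm\sqrt{d_1}\,\zeta_1$ are local coordinates $(x,y)$, odd in $\zeta$, in which $D=xy$. The flow of $-\cQ$ in the $\zeta$-plane is Hamiltonian, with Hamiltonian $xy$, for a smooth area form. Calling $x$ the expanding coordinate, we deduce from Proposition~\ref{prop:eqs} that, in $C^1$,
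\begin{equation}\label{eq:local}
x'=\hat\lambda x+O(\eps^2),\qquad y'=-\hat\lambda y+O(\eps^2).
\end{equation}
Here $\hat\lambda(x,y,u,\nu_1)$ is smooth, even in $(x,y)$, and equal to $\lambda$ at $(0,0,u_0,0)$. Since $\zeta_2>0$, the homoclinic orbits leave along the positive $x$-axis and return along the positive $y$-axis.

\section{The shadowing argument}\label{sec:shadow}

In this section we show that the time between consecutive excursions can be prescribed. Let $r=\eps^{c_0}$, where $c_0>0$ is a small constant, subject to one condition in the proof below and to $\eps/\sqrt r=o(\nu_2)$.

\begin{definition}
An \emph{arc} is a $C^1$ curve in $\cD\cap\{x=r\}$ which is a graph over an interval of length $2\pi$ in $\theta$, and on which
\[
|y|\le\frac{\eps^2}{\sqrt r},\qquad\Big|\frac{dy}{d\theta}\Big|\le\frac{\eps^2}{\sqrt r},\qquad\Big|\frac{dw}{d\theta}\Big|\le\frac\eps{\sqrt r}.
\]
It is \emph{interior} if, on it, $|u-u_0|\le\nu_1/2$, $|H|+2\delta^4\le G\le1-2\delta^4$ and $|L_i/L_i^*-1|\le\frac12\sqrt{\rho\eps}$.
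\end{definition}

\begin{proposition}\label{prop:cycle}
Let $\cA$ be an interior arc and let $\log^2(1/\eps)\le T'\le1/\sqrt r$. There is an arc $\cA^+$ each point of which is the end of an orbit segment that starts on $\cA$, stays in $\cD$ and lasts for a time $\tau=T'+O(1)$. Along these segments,
\[
D=o(\eps)\qquad\text{and}\qquad\int e_1^2\,d\tau=I+o(1).
\]
\end{proposition}

We call such a segment a \emph{cycle}.

\begin{proof}
We follow orbits for a time $O(1/\sqrt r)$ only. In that time $u,G,H,D$ vary by $O(\eps^2/\sqrt r)=o(\eps)$, and the $L_i$ vary only through $R$. So $D=o(\eps)$, and the orbits stay in $\cD$ as long as $|\zeta|\le\frac34$.

\emph{The excursion.} The homoclinic orbits of $X_0$ go from $(x,y)=(r,0)$ to $(0,r)$ in a time $\tau_0\le C\log(1/r)$. Here and in the next sentence, $C$ is an absolute constant. Compare the orbit of the point of $\cA$ where $\theta=\theta_0$ with the homoclinic orbit that has the same initial $\theta$: by Gronwall's inequality, for $0\le\tau\le\tau_0+1$, their $(\zeta,\theta)$ components differ by $O(\eps r^{-C})$. The derivative of the orbit with respect to $\theta_0$ differs from the unit vector $\partial_\theta$ by the same amount, because $X_0$ does not depend on $\theta$. We take $c_0$ so small that $\eps r^{-C}\le r^3$.

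Near $(0,r)$ we have $-y'\asymp r$. So the orbit reaches $y=r$ at a time $\tau_0+O(r^2)$, whose derivative with respect to $\theta_0$ is $O(r^2)$. The parts of the homoclinic orbit outside $[0,\tau_0]$ contribute $O(r)$ to the integrals of $m$, $\partial_\theta m$ and $e_1^2$. Thus $\int e_1^2\,d\tau=I+o(1)$ during the excursion. On $\cA$ we have $D=ry=o(\eps^2)$ in $C^1$. Integrating \eqref{eq:D} and using Lemma~\ref{lem:melnikov}, we find that on arrival
\[
rx=D=b_1\big(\mathsf M\sin(\theta_0-\theta_*)+o(1)\big)
\]
in $C^1$ with respect to $\theta_0$. Here $\theta_*$ is a fixed phase and $b_1$ is evaluated at any one point of $\cA$.

The sine has a simple zero at distance at least $\pi/2$ from the ends of $\cA$. Near it, $x$ changes sign and $|dx/d\theta_0|\asymp\eps^2/r$. Hence a piece of $\cA$ arrives on a curve $\Sigma\subset\{y=r\}$ which is a graph over the interval $|x|\le\eps^2/\sqrt r$, with
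\begin{equation}\label{eq:slope}
\big|d(y,\theta,w)/dx\big|\le\sqrt r/\eps^2 .
\end{equation}

\emph{The passage near the saddle.} In the box $|x|,|y|\le r$, use the time $s$ given by $ds=\hat\lambda\,d\tau$, with $s=0$ on $\Sigma$. A dot denotes $d/ds$. By \eqref{eq:local}, in $C^1$,
\[
\dot x=x+O(\eps^2),\qquad\dot y=-y+O(\eps^2),\qquad\dot\theta=-u_0/\lambda+O(r),\qquad\dot w=O(\eps).
\]
For the third estimate we used that, up to $O(\eps)$, $\dot\theta$ is an even function of $(x,y)$ alone.

Let $V$ be a tangent vector to $\Sigma$ transported by this flow, and let $p=(p_y,p_\theta,p_w)=(V_y,V_\theta,V_w)/V_x$ be its slope. As long as $|p|\le\sqrt r/\eps^2$, the variational equations give
\[
\dot V_x=(1+o(1))\,V_x,\qquad\frac d{ds}|p|\le-\tfrac12|p|+O(r).
\]
So the bound \eqref{eq:slope} persists, $V_x$ does not vanish, and $|p|\le1$ for $s\ge5\log(1/\eps)$. From then on $|p_y|,|p_\theta|,|p_w|$ satisfy the same differential inequality separately, with last terms $O(\eps^2)$, $O(r)$, $O(\eps)$. For an orbit which is still in the box at a time $s\ge10\log(1/\eps)$, we conclude that
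\begin{equation}\label{eq:flat}
y=O(\eps^2),\qquad p_y=O(\eps^2),\qquad p_\theta=O(r),\qquad p_w=O(\eps).
\end{equation}

\emph{The exit.} Orbits can leave the box only through $x=\pm r$, and they do so transversally. The two ends of $\Sigma$ leave through opposite sides before $s=5\log(1/\eps)$. Consider the open subset of $\Sigma$ formed by the points which leave through $x=r$ at a time $s_e<2/\sqrt r$, and take its component containing an end of $\Sigma$. On this component $s_e$ is a $C^1$ function, with nonzero derivative $-V_x/\dot x$. At the other end of the component $s_e$ tends to $2/\sqrt r$, since otherwise the component would extend further. So $s_e$ takes all the values between $10\log(1/\eps)$ and $2/\sqrt r$, and we can use it to parametrise the exit points. By \eqref{eq:flat}, along the curve of exit points,
\[
\frac{d\theta}{ds_e}=\dot\theta-\dot x\,p_\theta=-\frac{u_0}\lambda+o(1),\qquad\frac{dy}{ds_e}=\dot y-\dot x\,p_y=O(\eps^2),\qquad\frac{dw}{ds_e}=\dot w-\dot x\,p_w=O(\eps).
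\]
Let $s_e$ increase from $\lambda(T'-\tau_0)$ until $\theta$ has changed by $2\pi$. This takes a bounded interval, and the exit points describe an arc $\cA^+$. In the box $\hat\lambda=\lambda+O(r)$ and $e_1=O(r)$. So the whole cycle lasts $T'+O(1)$, and the passage through the box adds $o(1)$ to $\int e_1^2\,d\tau$.
\end{proof}

We now iterate. Choose initial values of $G,H,\Omega$ with $|H|+\delta^3\le G\le1-\delta^3$, take $L=L^*$, and choose the remaining angles arbitrarily. By \eqref{eq:QP} and \eqref{eq:tri1},
\begin{equation}\label{eq:u}
\cQ(0,u,\nu_1)=u_0\big(u-u_0-\tfrac13\nu_1\big)+O(\eps^2)\qquad\text{in }\cD,
\end{equation}
so we can choose $u=u_0+\frac13\nu_1+O(\eps^2)$ with $\cQ(0,u,\nu_1)=0$. Let $\cA_0$ be the interior arc on which $w$ takes this constant value, $x=r$, $y=0$ and $0\le\theta\le2\pi$. On it, $\cQ=0$.

Applying Proposition~\ref{prop:cycle} with durations $T_0,T_1,\dots$ gives arcs $\cA_1,\cA_2,\dots$. Every point of $\cA_n$ lies on a true orbit which has passed through $\cA_0,\dots,\cA_{n-1}$.

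\begin{lemma}\label{lem:energy}
The iteration can be continued as long as $t\le\eps^{-14}/\rho$ and $|H|+2\delta^4\le G\le1-2\delta^4$ on the last arc. Equation \eqref{eq:g} holds along all the cycles.
\end{lemma}

\begin{proof}
The functions $L_i$ and $\bar U+\bar W$ are first integrals of $F\circ\Phi-R$, so they vary by $O((\rho\eps)^{80})$ in the given time. By \eqref{eq:UW} and $B=o(\eps^7)$, we have $\bar U+\bar W=-A_1(\cQ+o(\eps))$. As $\cQ=0$ initially, $\cQ=o(\eps)$ at all times. Since also $D=o(\eps)$, equation \eqref{eq:g} holds. Moreover $\cQ(0,u,\nu_1)=\cQ+D=o(\eps)$, so $u=u_0+\frac13\nu_1+o(\eps)$ by \eqref{eq:u}. The arcs are thus interior.
\end{proof}

Each of $G,g,H,h,\Omega$ varies along an arc by $O(\eps/\sqrt r)=o(\nu_2)$. We may therefore choose $T_n$ after reading their values at one point of each of $\cA_0,\dots,\cA_n$. These readings are correct to $o(\nu_2)$ for every orbit that survives the later choices. All the rules below are to be understood in this way.

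\section{The drift of the second planet}\label{sec:drift}

In this section we choose the durations $T_n$ and compute their effect on $G$, $H$ and $\Omega$. Let $T=\eps^{-c_1}$, where the constant $c_1>0$ is so small that $T\le1/\sqrt r$ and that each of the quantities $o(1)$ met so far is $O(T^{-2})$.

\subsection{One revolution of the pericenter}

By \eqref{eq:g}, the angle $g$ decreases. We group consecutive cycles into \emph{revolutions}: a revolution ends at the first arc where $g$ has decreased by $2\pi$. At the beginning of each revolution we pick $s_G,s_H\in\{-1,0,1\}$ and, with the current value of $h$, define
\[
\phi(g)=3+s_G\sin2g-s_H\sgn(b_2)\sin h\,\cos3g\ \in[1,5].
\]
A cycle of this revolution which starts at $g=g_n$ is given the duration $T_n=T/\phi(g_n)$. Thus $\phi/T$ is the frequency of the excursions.

\begin{proposition}\label{prop:rev}
A revolution lasts for a time $\tau=O(\eps^{-2})$ and produces the increments
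\begin{gather*}
\Delta G=\frac\beta T\big(k_G\,s_G+O(T^{-1})\big),\qquad
\Delta H=\frac{\alpha\beta}T\big(k_H\,s_H\sin^2h+O(T^{-1})\big),\\
\Delta h=-\beta\Big(k_h\,(H-\nu_2G^2)+O\Big(\frac{|H|+\nu_2}T\Big)\Big),\qquad
\Delta\Omega=\Delta h+O(\beta\nu_2),
\end{gather*}
where $k_G,k_H,k_h\asymp1$.
\end{proposition}

\begin{proof}
The bound on the duration follows from \eqref{eq:g}. By \eqref{eq:slow}, during the revolution $G$ and $h$ vary by $O(\beta)$, and $H$ by $O(\alpha\beta)$. Up to admissible errors, we may therefore freeze $\omega,\Lambda,b_2$ and the coefficients of $f_G,f_H,f_h$.

Let $f(g)$ be a trigonometric polynomial of degree at most $3$ with $\max|f|\le1$. Multiplying \eqref{eq:g} by $f$ and integrating over the revolution, we get
\[
\omega\int f(g)\,d\tau=\int_0^{2\pi}f\,dg-\frac32\,\omega\int f(g)\,e_1^2\,d\tau+O(T^{-2}).
\]
By Proposition~\ref{prop:cycle}, the cycle starting at $g_n$ contributes $If(g_n)+O(T^{-2})$ to the last integral. By the same proposition and \eqref{eq:g},
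\[
g_n-g_{n+1}=\omega\,\big(T_n+O(1)\big),\qquad\text{that is,}\qquad\omega=\frac{\phi(g_n)}T\,(g_n-g_{n+1})\big(1+O(T^{-1})\big).
\]
So the sum over the cycles is a Riemann sum, with mesh $O(\eps^2T)$, and
\begin{equation}\label{eq:riemann}
\omega\int f(g)\,d\tau=\int_0^{2\pi}f(g)\Big(1-\frac{3I}{2T}\,\phi(g)\Big)dg+O(T^{-2}).
\end{equation}
Apply this to the functions $f_G,f_H,f_h$ of Proposition~\ref{prop:eqs}, recalling that $\Lambda/\omega\asymp\beta$, $|b_2|\asymp\alpha$ and $J\asymp1$. The first two have zero mean, and
\[
\int_0^{2\pi}f_G\,\phi\,dg=-\frac{5\pi}2\,J\,s_G,\qquad
\int_0^{2\pi}f_H\,\phi\,dg=-\frac{35\pi}4\,J\sqrt{1-G^2}\,\sgn(b_2)\,s_H\sin^2h .
\]
For $f_h$, which is $O(|H|+\nu_2)$, we keep only the mean. Finally $\Omega=h+\varpi$.
\end{proof}

\subsection{Three elementary moves}

The control on $H$ vanishes when $\sin h=0$. To move $H$ we thus need $h$ to rotate, which it does away from the curve $H=\nu_2G^2$. This curve will be crossed by moving $G$.

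We say that the orbit is \emph{near} a point of the $(G,H)$-plane if the error is $o(1)$ in $G$ and $o(\nu_2)$ in $H$. Note that $T^{-1}=o(1)$.

\begin{lemma}\label{lem:moves}
Within the triangle $|H|+\delta^3\le G\le1-\delta^3$, each of the following can be achieved in $O(T/(\alpha\beta))$ revolutions.
\begin{enumerate}
\item Go from near one end of a segment $\{H=\mathrm{const}\}$ to near the other end, staying near the segment.
\item Do the same for a segment $\{G=\mathrm{const}\}$ on which
\begin{equation}\label{eq:away}
|H-\nu_2G^2|\ge\tfrac16\,(|H|+\nu_2).
\end{equation}
\item Stay near a point with $|H|\ge\delta^3$, and bring $\Omega$ within $o(1)$ of any given value modulo $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $s_H=0$, let $s_G=\pm1$ point to the end of the segment, and stop when it is passed. Each revolution moves $G$ in that direction by an amount $\asymp\beta/T$. This takes $O(T/\beta)$ revolutions, during which $H$ changes by $O(\alpha)=o(\nu_2)$.

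In the other two moves we hold $G$ near its prescribed value, by letting $s_G=\pm1$ point to this value at each revolution.

2. Let $s_H=\pm1$ point to the end of the segment, and stop when it is passed. Near the segment, \eqref{eq:away} shows that $\Delta h$ has a constant sign and that $|\Delta h|\asymp\beta(|H|+\nu_2)$. So $h$ makes a full turn in $O(1/(\beta\nu_2))$ revolutions. During a turn, $H$ changes by $O(\alpha/(T\nu_2))=O(\nu_2/T)$. Hence the steps $\Delta h$ within a turn are comparable to each other, and they are $o(1)$. It follows that $\sin^2h\ge\frac12$ for a proportion $\asymp1$ of the revolutions of the turn. By Proposition~\ref{prop:rev}, over each turn $H$ advances in the direction $s_H$, at a mean rate $\asymp\alpha\beta/T$ per revolution.

3. Take $s_H=0$. Then $\Delta\Omega$ has a constant sign and $|\Delta\Omega|\asymp\beta$. The given value is reached in $O(1/\beta)$ revolutions, during which $H$ changes by $O(\alpha)$.
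\end{proof}

\section{From Deprit coordinates to the angular momentum: proof of Theorem~\ref{thm:quant}}

We have $\bj_2=\bS/L_2+O(\eps)$. The vector $\bS/L_2$ has length $G$ and vertical component $H+O(\nu_2)$, and the horizontal vector $\bN_2=\bC\times\bS$ has longitude $\Omega$. Therefore
\begin{equation}\label{eq:j2}
\bj_2=\Big(\sqrt{G^2-H^2}\,\sin\Omega,\ -\sqrt{G^2-H^2}\,\cos\Omega,\ H\Big)+o(1).
\end{equation}
If $\delta_0$ is small, each $c_k$ is within $\delta/2$ of a vector of this form, with parameters $(G_k,H_k,\Omega_k)$ such that
\[
|H_k|\ge\delta^3,\qquad|H_k|+\delta^3\le G_k\le1-\delta^3 .
\]
Join $(G_k,H_k)$ to the point $(\frac12,\frac12\nu_2)$ by the following broken line:
\begin{align*}
&(G_k,H_k)\to(G_k,\delta^3)\to(\tfrac12,\delta^3)\to(\tfrac12,\tfrac12\nu_2)&&\text{if }H_k>0,\\
&(G_k,H_k)\to(G_k,-\delta^3)\to(\tfrac9{10},-\delta^3)\to(\tfrac9{10},\tfrac12\nu_2)\to(\tfrac12,\tfrac12\nu_2)&&\text{if }H_k<0 .
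\end{align*}
Condition \eqref{eq:away} holds on all the segments where $G$ is constant. This is clear where $|H|\ge\delta^3$. It holds for $G=\frac12$, $H\ge\frac12\nu_2$ because $G^2=\frac14$, and for $G=\frac9{10}$, $H\le\frac12\nu_2$ because $G^2>\frac34$.

Start from the arc $\cA_0$ with $(G,H,\Omega)=(G_0,H_0,\Omega_0)$. For $k=0,\dots,N-1$, use Lemma~\ref{lem:moves} to follow the $k$-th line forwards and the $(k+1)$-th line backwards, and then to adjust $\Omega$ to $\Omega_{k+1}$. This takes at most nine moves. Errors do not accumulate from one $k$ to the next, since each such passage brings both $G$ and $H$ to prescribed values. Take an orbit through the last arc, and let $t_{k+1}$ be the time at which it crosses the arc that ends the $k$-th passage.

Since $dt/d\tau=O(1/(\rho\eps^6))$ and $\alpha\ge\eps^2$,
\[
t_{k+1}-t_k=O\Big(\frac T{\alpha\beta}\cdot\frac1{\eps^2}\cdot\frac1{\rho\eps^6}\Big)=O\Big(\frac T{\rho\,\eps^3\alpha^4}\Big)\le\frac{\eps^{-12}}\rho .
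\]
The total time is at most $\eps^{-13}/\rho$, and $(G,H)$ stays near the broken lines. So Lemma~\ref{lem:energy} applies throughout the construction.

At time $t_k$, the variables $(G,H,\Omega)$ are within $o(1)$ of $(G_k,H_k,\Omega_k)$, with $\Omega$ taken modulo $2\pi$. By \eqref{eq:j2}, $|\bj_2-c_k|\le\delta/2+o(1)$. At that time the orbit lies on an arc, so $e_1=O(r)$ and, by \eqref{eq:tri1}, $\cos\theta_{12}=u_0+o(1)$. At all times $L_i=L_i^*+o(1)=L_i^0+o(1)$ and $\bC_3=\bC+O(L_2)$. Hence $e_3=e_3^0+o(1)$, and the third ellipse is horizontal up to $o(1)$.

It remains to apply $\Phi$, which turns this orbit into a solution of the $4$-body problem. It changes the vectors $\bj_i$ and $\be_i$ by $O(\alpha^{3/2})$, and the quantities $\sqrt{a_i}$ by $O(\alpha^{3/2}\sqrt{a_3^0})=O(\alpha/\eps)=o(1)$. For $\kappa$ large enough, the total error $o(1)$ in each estimate is less than $\delta/2$. This proves Theorem~\ref{thm:quant}, and with it Theorem~\ref{thm:main}.\qed

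{\small
\begin{thebibliography}{99}

\bibitem{Arnold63} V.~I. Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. {\em Uspehi Mat. Nauk}, 18(6):91--192, 1963.

\bibitem{Arnold64} V.~I. Arnold. Instability of dynamical systems with many degrees of freedom. {\em Dokl. Akad. Nauk SSSR}, 156:9--12, 1964.

\bibitem{BDG} N.~Br\"annstr\"om, E.~De Simone, and V.~Gelfreich. Geometric shadowing in slow-fast Hamiltonian systems. {\em Nonlinearity}, 23, 2010. arXiv:0905.3087.

\bibitem{BG} N.~Br\"annstr\"om and V.~Gelfreich. Drift of slow variables in slow-fast Hamiltonian systems. {\em Physica D}, 237, 2008. arXiv:0710.1576.

\bibitem{CG} M.~J. Capi\'nski and M.~Gidea. Arnold diffusion in the full three-body problem. arXiv:2504.09273, 2025.

\bibitem{CP} L.~Chierchia and G.~Pinzari. Deprit's reduction of the nodes revisited. {\em Celestial Mech. Dynam. Astronom.}, 109(3):285--301, 2011.

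\bibitem{CFG3} A.~Clarke, J.~Fejoz, and M.~Guardia. Topological shadowing methods in Arnold diffusion: weak torsion and multiple time scales. {\em Nonlinearity}, 36, 2023. arXiv:2204.14135.

\bibitem{CFG2} A.~Clarke, J.~Fejoz, and M.~Guardia. A counterexample to the theorem of Laplace--Lagrange on the stability of semimajor axes. {\em Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2303.05979.

\bibitem{CFG} A.~Clarke, J.~Fejoz, and M.~Guardia. Why are inner planets not inclined? {\em Publ. Math. IH\'ES}, 141:1--98, 2025. Our comparisons refer to the text of arXiv:2210.11311.

\bibitem{DKRS} A.~Delshams, V.~Kaloshin, A.~de la Rosa, and T.~M. Seara. Global instability in the restricted planar elliptic three body problem. {\em Comm. Math. Phys.}, 366(3):1173--1228, 2019.

\bibitem{Deprit} A.~Deprit. Elimination of the nodes in problems of $n$ bodies. {\em Celestial Mech.}, 30(2):181--195, 1983.

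\bibitem{FG} J.~Fejoz and M.~Guardia. Secular instability in the three-body problem. {\em Arch. Ration. Mech. Anal.}, 221(1):335--362, 2016.

\bibitem{GT} V.~Gelfreich and D.~Turaev. Unbounded energy growth in Hamiltonian systems with a slowly varying parameter. {\em Comm. Math. Phys.}, 283(3):769--794, 2008.

\bibitem{GLS} M.~Gidea, R.~de la Llave, and T.~M. Seara. A general mechanism of diffusion in Hamiltonian systems: qualitative results. {\em Comm. Pure Appl. Math.}, 73(1):150--209, 2020.

\bibitem{GPS} M.~Guardia, J.~Paradela, and T.~M. Seara. A degenerate Arnold diffusion mechanism in the restricted 3 body problem. arXiv:2302.06973, 2023.

\bibitem{JM} W.~H. Jefferys and J.~Moser. Quasi-periodic solutions for the three-body problem. {\em Astronom. J.}, 71:568--578, 1966.

\bibitem{Kozai} Y.~Kozai. Secular perturbations of asteroids with high inclination and eccentricity. {\em Astronom. J.}, 67:591--598, 1962.

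\bibitem{Laskar} J.~Laskar. A numerical experiment on the chaotic behaviour of the Solar System. {\em Nature}, 338:237--238, 1989.

\bibitem{Lidov} M.~L. Lidov. The evolution of orbits of artificial satellites of planets under the action of gravitational perturbations of external bodies. {\em Planet. Space Sci.}, 9(10):719--759, 1962.

\bibitem{LML} B.~Liu, D.~J. Mu\~noz, and D.~Lai. Suppression of extreme orbital evolution in triple systems with short-range forces. {\em Mon. Not. R. Astron. Soc.}, 447:747--764, 2015. Equation numbers refer to arXiv:1409.6717.

\bibitem{Treschev} D.~Treschev. Evolution of slow variables in a priori unstable Hamiltonian systems. {\em Nonlinearity}, 17(5):1803--1841, 2004.

\end{thebibliography}
}

\end{document}
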